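\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ub}{\overline U}
\newcommand{\Cb}{\overline C}
\newcommand{\UC}{\mathcal U}
\newcommand{\NC}{\mathcal N}
\newcommand{\OC}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title{Unit classes in a cyclotomic tower:\\ descent from Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Belliard proved, without the Main Conjecture, that global and semi-local units
modulo circular units have bounded descent kernels and cokernels along the
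cyclotomic $\Z_p$-extension of a real abelian field. Their orders therefore obey
Iwasawa's formula. We give a short proof which treats both quotients at once. It
rests on Hilbert's Theorem 90 and on a congruence for a determinant, and it uses
no reciprocity law, no Coleman power series and no $p$-adic $L$-function.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and a real abelian number field $K$. Let
$K_\infty=\bigcup K_n$ be its cyclotomic $\Z_p$-extension, with $[K_n:K]=p^n$, and
put $\Gamma=\Gal(K_\infty/K)$, $\Gamma_n=\Gal(K_\infty/K_n)$ and
$\Lambda=\Z_p[[\Gamma]]$. A sequence of $\Z_p[\Gamma/\Gamma_n]$-modules $M_n$ with
norm maps has a limit $M_\infty=\varprojlim M_n$ and \emph{descent maps}
$(M_\infty)_{\Gamma_n}\to M_n$. If the $M_n$ are finite and these maps have
kernels and cokernels of bounded order, then
$\#M_n=p^{\lambda n+\mu p^n+O(1)}$, where $\lambda$ and $\mu$ are the invariants
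of $M_\infty$.

Belliard \cite[Lemmas 4.1 and 5.1, Theorem 5.3]{Be09} proved this boundedness,
and hence this formula, for the quotients $\Ub_n/\Cb_n$ and $\UC_n^{(0)}/\Cb_n$ of
global and semi-local units by circular units. He used neither Sinnott's index
formula nor the Main Conjecture, on which the proof of Nguyen Quang Do
\cite{Ng06} depends. We reprove his result under the same restrictions and in the
same generality: $p$ may ramify or split in $K$, and may divide $[K:\Q]$. Theorem
\ref{main} shows that the orders of the kernels and cokernels are in fact
eventually constant.

The proof in \cite{Be09} obtains the finiteness of the coinvariants from Tsuji's
theorem \cite{Ts99}, which describes $\UC_\infty/\Cb_\infty$ by $p$-adic
$L$-functions. It bounds the global kernels by a theorem of Kuz$'$min and the
semi-local cokernels by local class field theory. It then transfers each bound to
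the other quotient by global class field theory and Iwasawa's theorem on class
numbers. Descent for these modules is studied further by Nguyen Quang Do and
Lescop \cite{NL06}, and by Vauclair \cite[\S6.3]{Va09}, who works with a duality in
derived categories. Stabilization, as opposed to boundedness, is already a theme
of \cite{Va09}. Our contribution is the proof, not the statement.

We compare the levels with each other. Hilbert's Theorem 90 shows that each
descent kernel is a quotient of the preceding one (\S\ref{sker}). Together with a
chain condition, it shows that the same eventually holds for the cokernels
(\S\ref{scoker}). No transfer between the two quotients is needed for this. It
then suffices to know that the first kernel is finite, and we prove this by
counting characters (\S\ref{sleo}). Two known results, Lemma \ref{circ} and
Proposition \ref{h90}, are shared with \cite{Be09}; we prove them here as well.

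The notations are the following. A bar denotes pro-$p$-completion, and all
$\Z_p$-modules are written additively.
\begin{itemize}
\item[] $\gamma$ is a topological generator of $\Gamma$. We put
$\omega_n=\gamma^{p^n}-1$, $T=\omega_0$ and, for $m\ge n$,
$\nu_{m,n}=\omega_m/\omega_n$. The norm from $K_m$ to $K_n$ is $N_{m,n}$.
\item[] $U_n$ and $U'_n$ are the groups of units and of $p$-units of $K_n$.
\item[] $\NC_n=\prod_{v\mid p}\overline{K_{n,v}^\times}$. Its submodule $\UC_n$ is
the pro-$p$-completion of $(\OC_{K_n}\otimes\Z_p)^\times$, and $\UC_n^{(0)}$ is the
kernel of $N_{K_n/\Q}$ on $\UC_n$.
\item[] $\zeta_r=e^{2\pi i/r}$, and
$\varepsilon_{n,r}=N_{\Q(\zeta_r)/K_n\cap\Q(\zeta_r)}(1-\zeta_r)$ for $r>1$.
\item[] $C_n$ is Sinnott's group of circular units \cite{Si80}. It consists of the
units in the group generated by $-1$ and the conjugates of the
$\varepsilon_{n,r}$. As usual, if $K_n\subset\Q(\zeta_t)$, the divisors $r$ of $t$
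suffice. One has $C_n\subset C_m$ and $N_{m,n}C_m\subset C_n$.
\item[] $x_n$ is the $n$th component of $x\in M_\infty$, and $\wt M_n$ is the image
of $M_\infty$ in $M_n$. For compact modules, $\wt M_n=\bigcap_mN_{m,n}M_m$. We write
$\wt C_n$ for the image of $\Cb_\infty$.
\end{itemize}

\section{Circular units along the tower}\label{scirc}

Beyond basic algebraic number theory and the Kronecker--Weber theorem, we quote two
arithmetic results. Both are also used in \cite{Be09}.
\begin{itemize}
\item[(I)] The index $(U_n:C_n)$ is finite. (Take norms of Ramachandra's units,
\cite[Theorem 8.3]{Wa}.)
\item[(L)] The map $\Ub_n\to\UC_n$ is injective. This is Leopoldt's conjecture,
proved for abelian fields by Brumer \cite{Br67}; see \cite[Corollary 5.32]{Wa}.
\end{itemize}
Thus $\Cb_n\subset\Ub_n\subset\UC_n^{(0)}$, and all three have $\Z_p$-rank
$[K_n:\Q]-1$.

We also use Nakayama's lemma and the following standard facts about a finitely
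generated $\Lambda$-module $M$ (see \cite[Chapter V, \S3]{NSW}).
\begin{itemize}
\item[(A1)] $\rk_{\Z_p}M_{\Gamma_n}\ge p^n\rk_\Lambda M$, with equality if $\omega_n$
is injective on $M$.
\item[(A2)] $M_\Gamma$ is finite if and only if $M$ is killed by an element prime
to $T$.
\item[(A3)] If every $M_{\Gamma_n}$ is finite, then
$\#M_{\Gamma_n}=p^{\lambda n+\mu p^n+e}$ for large $n$, where $\lambda,\mu$ are the
invariants of $M$ and $e$ is a constant.
\end{itemize}

Choose $f$ prime to $p$ and $a\ge1$ with $K\subset\Q(\zeta_{fp^a})$, and put
$L_n=\Q(\zeta_{fp^{a+n}})$ and $L_\infty=\bigcup L_n$. \emph{Until Theorem
\ref{main} we replace $K$ by the layer $K_\infty\cap L_0$.} The restriction
$\Gal(L_\infty/L_0)\to\Gamma$ is then surjective, hence bijective. It follows that
$K_n=K_\infty\cap L_n$, that $H=\Gal(L_\infty/K_\infty)$ is identified with each
$\Gal(L_n/K_n)$, and that the places above $p$ are totally ramified in
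$K_\infty/K$.

Let $D\subset K^\times$ be generated by $-1$ and the conjugates of the
$\varepsilon_{0,r}$ with $1<r\mid f$. The next lemma and the idea of its proof come
from \cite[Lemme 2.5]{Be02}.

\begin{lem}\label{circ}
Every $u\in C_n$ can be written $u=z_n\delta$, where $(z_j)_{j\ge0}$ is a
norm-coherent sequence of circular units and $\delta\in D\cap C_0$. In particular
$\Cb_n=\wt C_n+\Cb_0$.
\end{lem}

\begin{proof}
Let $r\mid f$. Put $\eta_j=\varepsilon_{j,rp^{a+j}}$ and
$E_j=K_j\cap\Q(\zeta_{rp^{a+j}})$. We have $E_{j+1}\cap K_j=E_j$. Also
$E_{j+1}\not\subset K_j$, because $E_{j+1}$ contains the layer of conductor
$p^{a+j+1}$ of the $\Z_p$-extension of $\Q$. Hence $N_{j+1,j}$ restricts to
$N_{E_{j+1}/E_j}$. For $k\ge1$, the norm of $1-\zeta_{rp^{k+1}}$ to
$\Q(\zeta_{rp^k})$ is $1-\zeta_{rp^k}$. So $(\eta_j)$ is norm-coherent, and
$\varepsilon_{n,rp^k}$ is a product of conjugates of $\eta_n$ for $1\le k\le a+n$.
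The remaining generators $\varepsilon_{n,r}=\varepsilon_{0,r}$ lie in $D$.

Therefore $u=z_n\delta$, where $\delta\in D$ and $(z_j)$ lies in the group generated
by the conjugates of the sequences $(\eta_j)$. Each $z_j$ is a unit outside $p$,
while $\delta$ is a unit above $p$. Since $u$ is a unit, so are $z_n$ and $\delta$.
By total ramification the valuations of $z_j$ above $p$ do not depend on $j$, so
every $z_j$ is a unit.
\end{proof}

\section{Background: Hilbert's Theorem 90}\label{sh90}

From now on $(V_n,W_n)$ denotes either of the pairs
\[
(\Ub_n,\Ub'_n)\quad\text{(global case)},\qquad
(\UC_n^{(0)},\NC_n)\quad\text{(semi-local case)}.
\]
The group $B_n=V_n/\Cb_n$ is finite, and $B_\infty=V_\infty/\Cb_\infty$ by
compactness. We write $\Ker_n$ and $\Coker_n$ for the kernel and cokernel of
$(B_\infty)_{\Gamma_n}\to B_n$.

The $W_n$ are finitely generated over $\Z_p$, and $W_n=W_m^{\Gamma_n}$ for $m\ge n$.
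Globally this holds because $\Z_p$ is flat over $\Z$. For a $p$-adic field $F$, the
kernel and cokernel of $F^\times\to\overline{F^\times}$ are uniquely $p$-divisible,
so completion does not change the Tate cohomology of a $p$-group. In degree $0$
this gives $\NC_n=\NC_m^{\Gamma_n}$, and in degree $-1$ it gives Hilbert's Theorem
90 for $\NC_m$.

On $W_m$ the norm $N_{m,n}$ is multiplication by $\nu_{m,n}$, so
\begin{equation}\label{nu}
(\nu_{m,n}y)_m=y_n\qquad(y\in W_\infty).
\end{equation}
Inside $W_n$, the module $V_n$ is defined by the vanishing of the valuations above
$p$ and of the absolute norm. Both are preserved by $N_{n,0}$. Hence
\begin{equation}\label{V}
V_n=\{w\in W_n: N_{n,0}w\in V_0\},\qquad
V_\infty=\{x\in W_\infty: x_n\in V_n\}\quad\text{for any one }n.
\end{equation}

In the global case, assertion 2 below is due to Kuz$'$min
\cite[Theorem 7.3]{Ku72}. Our argument is in the manner of Solomon's construction
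of $p$-units \cite{So92}.

\begin{prop}\label{h90}
Let $m\ge n\ge0$ and $x\in W_\infty$.
\begin{enumerate}
\item If $\omega_nx=0$, then $x=0$.
\item If $x_n=0$, then $x\in\omega_nW_\infty$.
\item If $x_m\in W_n$, then $x=\nu_{m,n}y$ for some $y\in W_\infty$, and $y_n=x_m$.
\end{enumerate}
\end{prop}

\begin{proof}
1. All components of $x$ lie in $W_n$. For $l\ge j\ge n$ we get
$x_j=p^{l-j}x_l\in p^{l-j}W_n$. Letting $l$ grow gives $x_j=0$.

2. For $j\ge n$ the sets $\{y\in W_j:\omega_ny=x_j\}$ form a projective system of
compact sets, so it suffices to show that they are nonempty. Since $N_{j,n}x_j=0$,
this is Hilbert's Theorem 90 in the semi-local case.

In the global case, choose $l\ge j$ such that $p^{l-j}$ kills the $p$-part of the
class group of $K_n$. By Hilbert's Theorem 90, $x_l=\omega_nw$ with
$w\in K_l^\times\otimes\Z_p$. Consider divisors away from $p$, with coefficients in
$\Z_p$. The divisor of $w$ is fixed by $\Gamma_n$, and $K_l/K_n$ is unramified away
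from $p$, so it comes from a divisor $\mathfrak a$ of $K_n$. The divisor of
$N_{l,j}w$ is then $p^{l-j}\mathfrak a$, which is the divisor of some
$t\in K_n^\times\otimes\Z_p$. So $y=N_{l,j}w-t$ lies in $W_j$, and $\omega_ny=x_j$.

3. We have $(\omega_nx)_m=0$, so $\omega_nx=\omega_my$ for some $y\in W_\infty$, by 2.
Cancel $\omega_n$ by 1, and apply \eqref{nu}.
\end{proof}

\section{A consequence of Leopoldt's conjecture}\label{sleo}

To prove that $(B_\infty)_\Gamma$ is finite, we must show that $\Cb_\infty$ has a
large image in $(\UC_\infty)_\Gamma$. The projection $x\mapsto x_0$ detects the
factor $z_0$ in Lemma \ref{circ}. We construct a second map which detects the factor
$\delta$. Up to a Frobenius twist it is the constant term of Coleman's power series
\cite{Co79}, which plays a similar role in \cite{So92}, and $P\mapsto P^*$ below is
Coleman's norm operator. But the map can be defined without the series.

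\begin{lem}\label{const}
There is a continuous $\Gal(K_\infty/\Q)$-equivariant homomorphism
$c\colon\UC_\infty\to\UC_0$ such that $c(\Cb_\infty)$ contains the image of a
positive power of $1+p$, and of a positive power of each element of $D$.
\end{lem}

\begin{proof}
Put $R=\Z[\zeta_f]\otimes\Z_p$. Given $n$, put $q=p^{a+n-1}$ and $\zeta=\zeta_{pq}$.
Then
\[
\OC_{L_n}\otimes\Z_p=R[\zeta]=R[X]/(\Phi),\qquad \Phi=1+X^q+\dots+X^{(p-1)q}.
\]
For a unit $u=P(\zeta)$ of this ring, with $P\in R[X]$, set
\[
c_n(u)=\prod_{\rho^q=1}P(\rho)\pmod{pqR}.
\]
The product is the determinant over $R$ of multiplication by $P$ on
$A=R[X]/(X^q-1)$. Since $\Phi=p$ in $A$, the class of $P$ in $A/pA$ is a unit
depending only on $u$. So $P$ lies in $A^\times$ and is determined up to a factor in
$1+pA$. On $1+pA$ we have $\det=\exp\circ\Tr\circ\log$. As $\log(1+pA)\subset pA$ and
$\Tr(A)=qR$, this determinant lies in $1+pqR$. Thus $c_n$ is a well-defined
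continuous homomorphism to $(R/pqR)^\times$. It is Galois equivariant, because
$\rho\mapsto\rho^b$ permutes the $q$th roots of unity when $p\nmid b$.

A unit $u'=P(\zeta_{p^2q})$ at level $n+1$ has norm $u=P^*(\zeta)$ at level $n$,
where $P^*(X^p)=\prod_{\rho^p=1}P(\rho X)$. Since
$\prod_{\rho^q=1}P^*(\rho)=\prod_{\rho^{pq}=1}P(\rho)$, the class $c_{n+1}(u')$
reduces to $c_n(u)$. We obtain an equivariant homomorphism
\[
c=\varprojlim c_n\colon\ \varprojlim(\OC_{L_n}\otimes\Z_p)^\times\longrightarrow
R^\times\subset(\OC_{L_0}\otimes\Z_p)^\times.
\]
Taking $H$-invariants and then pro-$p$-parts gives $c\colon\UC_\infty\to\UC_0$.

Let $1<r\mid f$, and let $\xi$ be the prime-to-$p$ component of $\zeta_{rpq}$. Then
$\xi_0=\xi^q$ is the prime-to-$p$ component of $\zeta_{rp}$, a primitive $r$th root
of unity independent of $n$. We compute
\begin{gather*}
c_n(1-\zeta_{rpq})=\prod_{\rho^q=1}(1-\xi\rho)=1-\xi_0,\\
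c_n\Bigl(\frac{1-\zeta^{1+p}}{1-\zeta}\Bigr)
=(1+p)\prod_{\rho^q=1,\ \rho\ne1}\frac{1-\rho^{1+p}}{1-\rho}=1+p.
\end{gather*}
As $n$ varies, both arguments are norm-coherent sequences of units, and their norms
under $H$ are sequences of circular units of the $K_n$. The map $c$ sends these to
$N_{L_0/K}(1-\xi_0)$ and $(1+p)^{\#H}$. The first is a positive power of a conjugate
of $\varepsilon_{0,r}$. The lemma follows by equivariance.
\end{proof}

\begin{prop}\label{fin}
We have $\UC_\infty^{(0)}=\UC_\infty$, and $(B_\infty)_\Gamma$ is finite in both
cases.
\end{prop}

\begin{proof}
Let $G=\Gal(K/\Q)$, let $d=\#G$, and let $s$ be the number of places of $K$ above
$p$. By Proposition \ref{h90}, $(\NC_\infty)_{\Gamma_n}$ embeds in $\NC_n$, which has
rank $dp^n+s$. By Nakayama's lemma and (A1), $\NC_\infty$ is finitely generated of
$\Lambda$-rank at most $d$. So is its submodule $\UC_\infty$. Since $T$ is injective
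on $\UC_\infty$, (A1) gives $\rk_{\Z_p}(\UC_\infty)_\Gamma\le d$.

Let $Y$ be the image of $\Cb_\infty$ in $(\UC_\infty)_\Gamma$, and consider the map of
$\Z_p[G]$-modules
\[
Y\oplus Y\longrightarrow\UC_0,\qquad (x,y)\longmapsto x_0+c(y).
\]
By Lemmas \ref{circ} and \ref{const}, its image contains a positive power of $1+p$
and of each element of $C_0$. By (I) and (L), these elements span
$\UC_0\otimes_{\Z_p}\Q_p$. The logarithm and a normal basis identify this space with
$\Q_p[G]$. Hence each of the $d$ characters of $G$ occurs in
$Y\otimes_{\Z_p}\overline{\Q}_p$, and $\rk_{\Z_p}Y\ge d$. Therefore
$(\UC_\infty/\Cb_\infty)_\Gamma=(\UC_\infty)_\Gamma/Y$ is finite.

The map $x\mapsto N_{K/\Q}x_0$ from this finite group to the torsion-free group
$1+p\Z_p$ is trivial, so $\UC_\infty=\UC_\infty^{(0)}$. Finally, $B_\infty$ is in both
cases a submodule of $\UC_\infty/\Cb_\infty$, and (A2) applies.
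\end{proof}

\section{Descent kernels}\label{sker}

\begin{lem}\label{ker}
For $m\ge n$, multiplication by $\nu_{m,n}$ maps $\Ker_n$ onto $\Ker_m$. The groups
$\Ker_n$ are finite, and their order is eventually constant.
\end{lem}

\begin{proof}
Put $Z_n=\{x\in V_\infty:x_n\in\Cb_n\}$, so that
$\Ker_n=Z_n/(\Cb_\infty+\omega_nV_\infty)$. The first assertion follows from
\begin{equation}\label{Z}
Z_m=\nu_{m,n}Z_n+\Cb_\infty .
\end{equation}
The right side lies in $Z_m$ by \eqref{nu}. Conversely, let $x\in Z_m$. By Lemma
\ref{circ}, after subtracting an element of $\Cb_\infty$ we may assume that
$x_m\in\Cb_0\subset\Cb_n$. Proposition \ref{h90} gives $x=\nu_{m,n}y$ with
$y_n=x_m\in\Cb_n$. By \eqref{V}, $y$ lies in $V_\infty$, hence in $Z_n$. This proves
\eqref{Z}.

The group $\Ker_0\subset(B_\infty)_\Gamma$ is finite by Proposition \ref{fin}. So the
orders $\#\Ker_n$ form a non-increasing sequence of positive integers.
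\end{proof}

\section{Descent cokernels}\label{scoker}

We first show that $W_n/\wt W_n$ stabilizes. For earlier work on this quotient and
its stabilization see \cite{Ku72,Gr94,Va09}; here we deduce what we need from
Proposition \ref{h90}.

By \eqref{nu} and assertion 3 of that proposition, $\wt W_m\cap W_n=\wt W_n$ for
$m\ge n$. So the modules $Q_n=W_n/\wt W_n$ form an increasing sequence. Let $Q$ be
their union.

\begin{lem}\label{Q}
There is an $n_0$ such that $Q=Q_{n_0}$.
\end{lem}

\begin{proof}
\emph{The kernel of $\omega_n$ on $Q$ is $Q_n$.} Let $w\in W_m$, $m\ge n$, and suppose
that $\omega_nw=x_m$ with $x\in W_\infty$. Then $x_n=\omega_mw=0$, so $x=\omega_ny$ by
Proposition \ref{h90}. Thus $w-y_m$ is killed by $\omega_n$, and lies in $W_n$.

\emph{The decreasing sequence $\omega_nQ$ is stationary.} Let $w\in W_n$. By
\eqref{V}, $p^nw-N_{n,0}w$ lies in $V_n$. Since $B_n$ is finite, for some $k$ we have
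\[
p^k(p^nw-N_{n,0}w)\in\Cb_n\subset\wt W_n+W_0,
\]
where the inclusion is Lemma \ref{circ}. Applying $T$ gives $p^{k+n}Tw\in\wt W_n$. So
$TQ$ is a discrete $p$-primary $\Gamma$-module. Its $\Gamma$-invariants lie in the
torsion subgroup of $Q_0$, which is finite. By Nakayama's lemma the Pontryagin dual
of $TQ$ is noetherian, so $TQ$ is artinian. Hence there is an $n_0$ with
$\omega_mQ=\omega_{n_0}Q$ for all $m\ge n_0$.

\emph{The module $\omega_{n_0}Q$ is zero.} Let $\alpha\in\omega_{n_0}Q$ be the class of
$w\in W_n$, with $n\ge n_0$. For each $m\ge n$ we have $\alpha\in\omega_mQ$, so
$\alpha=\nu_{m,n}\beta$ with $\beta\in Q$. Then $\omega_m\beta=\omega_n\alpha=0$, so
$\beta\in Q_m$. Therefore $w\in N_{m,n}W_m+\wt W_n=N_{m,n}W_m$. As this holds for all
$m\ge n$, we get $w\in\wt W_n$ and $\alpha=0$.

The first step now gives $Q=Q_{n_0}$.
\end{proof}

\begin{lem}\label{coker}
There is an $n_1$ such that, for $m\ge n\ge n_1$, the inclusion $V_n\subset V_m$ maps
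$\Coker_n$ onto $\Coker_m$. The groups $\Coker_n$ are finite, and their order is
eventually constant.
\end{lem}

\begin{proof}
By Lemma \ref{Q}, $Q$ is a noetherian $\Z_p$-module. The images of the $V_n$ in $Q$
increase with $n$, so they are constant for $n\ge n_1$, say. For $m\ge n\ge n_1$ this
gives $V_m=V_n+(V_m\cap\wt W_m)$, and $V_m\cap\wt W_m=\wt V_m$ by \eqref{V}. Also
$\wt V_n\subset\wt V_m$ by \eqref{nu}. Since $\Coker_n=V_n/(\wt V_n+\Cb_n)$, the first
assertion follows. The second follows from it, because $\Coker_n$ is a quotient of
the finite group $B_n$.
\end{proof}

We now return to the original base field.

\begin{theo}\label{main}
Let $K$ be a real abelian number field and $p$ an odd prime. Let $B_n$ be
$\Ub_n/\Cb_n$, respectively $\UC_n^{(0)}/\Cb_n$.
\begin{enumerate}
\item The limit $B_\infty$ is $\Ub_\infty/\Cb_\infty$, respectively
$\UC_\infty/\Cb_\infty$. It is a finitely generated torsion $\Lambda$-module, and
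every $(B_\infty)_{\Gamma_n}$ is finite.
\item The kernels and cokernels of the descent maps $(B_\infty)_{\Gamma_n}\to B_n$ are
finite. Their orders are constant for large $n$, and in particular bounded.
\item If $\lambda$ and $\mu$ are the invariants of $B_\infty$, there is an integer $e$
such that $\#B_n=p^{\lambda n+\mu p^n+e}$ for all large $n$.
\end{enumerate}
\end{theo}

\begin{proof}
Replacing $K$ by a layer, as in \S\ref{scirc}, does not change the limits. It only
discards finitely many descent maps and renumbers the others. So Proposition
\ref{fin} identifies $B_\infty$, and Lemmas \ref{ker} and \ref{coker} show that
$\Ker_n$ and $\Coker_n$ are finite of constant order for large $n$. Then
$(B_\infty)_{\Gamma_n}$ is finite for large $n$, hence for all $n$, since it is a
quotient of $(B_\infty)_{\Gamma_{n+1}}$. With Nakayama's lemma and (A2), this proves 1
and 2. Assertion 3 follows from (A3) and the equality
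\[
\#B_n=\#(B_\infty)_{\Gamma_n}\cdot\#\Coker_n\big/\#\Ker_n .\qedhere
\]
\end{proof}

\noindent\emph{Remark.} The growth formula for $\Ub_n/\Cb_n$ needs neither
\S\ref{sleo} nor Leopoldt's conjecture. Indeed, neither is used in the global case of
\eqref{Z} or of Lemma \ref{coker}. The module $M=Z_0/\Cb_\infty$ has finite index in
$B_\infty$, and by \eqref{Z} the image of $B_\infty$ in $B_n$ is
$B_\infty/\nu_{n,0}M$. So every $M/\nu_{n,0}M$ is finite, and $\#B_n$ is a constant
multiple of $\#(M/\nu_{n,0}M)$ for large $n$. This is the algebraic situation from
which Iwasawa's formula is deduced in \cite[\S13.3]{Wa}.

\end{document}
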